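\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\slashed{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of short time existence of the heat flow for Dirac-harmonic maps on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wittmann proved short time existence and uniqueness of the heat flow for Dirac-harmonic maps on closed spin manifolds, provided that the Dirac operator along the initial map has a one-dimensional kernel. We give a short proof of his theorem. It rests on an isometry of the spinor bundle which anticommutes with Clifford multiplication. One sign argument, used twice, shows that the coupling term vanishes pointwise and that the kernel persists when the map is perturbed. What remains is the classical heat flow for harmonic maps.
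\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Dirac-harmonic maps}
Let $M$ be a closed Riemannian manifold of dimension $m$ with a fixed spin structure, and let $N$ be a closed Riemannian manifold. We write $\Sigma M$ for the complex spinor bundle, $(.,.)$ for the real part of its hermitian metric, and $\D$ for its Dirac operator. A map $f\in C^1(M,N)$ determines the \textit{Dirac operator along $f$},
\[\D^f\colon\Gamma_{W^1_2}(\Sigma M\otimes_\R f^*TN)\to\Gamma_{L^2}(\Sigma M\otimes_\R f^*TN).\]
In terms of a local orthonormal frame $(e_a)$ of $TM$ and a local frame $(s_k)$ of $f^*TN$, it acts on $\psi=\psi^k\otimes s_k$ by
\begin{align}\label{eq local}
\D^f\psi=(\D\psi^k)\otimes s_k+(e_a\cdot\psi^k)\otimes\nabla^{f^*TN}_{e_a}s_k.
\end{align}
Following Chen, Jost, Li, and Wang \cite{CJLW}, one calls $(f,\psi)$ a \textit{Dirac-harmonic map} if $\D^f\psi=0$ and $\tau(f)=\mathcal{R}(f,\psi)$, where $\tau(f)=\operatorname{tr}\nabla df$ and
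\begin{align}\label{eq R}
\mathcal{R}(f,\psi)=\frac12(\psi^k,e_a\cdot\psi^l)\,R^{TN}(s_k,s_l)\,df(e_a).
\end{align}
These are the Euler-Lagrange equations of $\frac12\int_M\big(\|df\|^2+(\psi,\D^f\psi)\big)\,dV$. A solution is \textit{uncoupled} if $\mathcal{R}(f,\psi)=0$. Index theory produces many uncoupled solutions \cite{AG}. For coupled solutions on closed manifolds see \cite{Bek,JZtori}.

\subsection{The heat flow for Dirac-harmonic maps}\label{section history}
Chen, Jost, Sun, and Zhu \cite{CJSZ} proposed to look for Dirac-harmonic maps by means of the system
\[\partial_tu=\tau(u)-\mathcal{R}(u,\psi),\qquad \D^u\psi=0.\]
They solved it for short times on manifolds with boundary; global weak solutions in that setting are due to Jost, Liu, and Zhu \cite{JLZ}. The closed case was treated by Wittmann \cite{Wit}. He compares the Dirac operators along nearby maps by parallel transport in $N$, controls their kernels by the min-max principle, and estimates the kernel projections by resolvent integrals. This leads to a contraction argument for the coupled system. The method was adapted to a related flow in \cite{JZflow,JSZ}.

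The idea that a minimal kernel decouples the equations is due to Ammann and Ginoux \cite[Proposition 8.2]{AG} and Ammann \cite[Theorem 1, Corollary 2]{Amm}. For a smooth map $f$ at which $\dim\ker\D^f$ has a local minimum, a variational argument gives $\mathcal{R}(f,\psi)=0$ for all $\psi\in\ker\D^f$. Ammann also points out that existence results obtained by minimal kernel methods can then be reduced to results about the map alone. To our knowledge this is the shortest route to Wittmann's theorem available so far. It has three ingredients besides the heat flow for harmonic maps: local constancy of the dimension of the kernel \cite[Lemma 4.5]{Wit}, a differentiable family of harmonic spinors along nearby maps, and the first variation of the functional.

\subsection{Main result and overview of the proof}
Throughout we assume $m\equiv0,1,2,4\pmod 8$ and set
\[\K=\begin{cases}\mathbb{C}&\text{if }m\equiv0,1\pmod 8,\\ \mathbb{H}&\text{if }m\equiv2,4\pmod 8.\end{cases}\]
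The action of $\K$ on spinors is recalled in Section \ref{section structures}. We fix an isometric embedding $N\subset\R^q$. As in \cite{Wit}, a map $u\colon(0,T)\times M\to N$ belongs to $C^{1,2,\alpha}((0,T)\times M,N)$ if
\[\sup_{t\in(0,T)}\|u(t,.)\|_{C^{2+\alpha}(M,\R^q)}+\sup_{x\in M}\|u(.,x)\|_{C^{1+\alpha/2}((0,T),\R^q)}<\infty.\]
Such a map extends continuously to $[0,T]\times M$, and we write $u_t=u(t,.)$.

\begin{theorem}[Wittmann {\cite[Theorem 1.1]{Wit}}]\label{theorem main}
Let $M$ be a closed Riemannian spin manifold of dimension $m\equiv0,1,2,4\pmod 8$, let $N$ be any closed Riemannian manifold, and let $0<\alpha<1$. Suppose that $u_0\in C^{2+\alpha}(M,N)$ satisfies $\dim_\K\ker\D^{u_0}=1$ and that $\psi_0\in\ker\D^{u_0}$ satisfies $\|\psi_0\|_{L^2}=1$. Then for some $T>0$ the problem
\begin{align}\label{eq flow}
\begin{cases}
\partial_tu=\tau(u)-\mathcal{R}(u,\psi)&\text{on }(0,T)\times M,\\
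\D^{u_t}\psi_t=0&\text{for all }t\in[0,T],\\
\dim_\K\ker\D^{u_t}=1&\text{for all }t\in[0,T],\\
\|\psi_t\|_{L^2}=1&\text{for all }t\in[0,T],\\
u|_{t=0}=u_0,\quad\psi|_{t=0}=\psi_0
\end{cases}
\end{align}
has a solution $(u_t,\psi_t)_{t\in[0,T]}$ with $u\in C^{1,2,\alpha}((0,T)\times M,N)$. For every $T>0$, any two such solutions $(u,\psi)$ and $(\tilde u,\tilde\psi)$ satisfy $\tilde u=u$ and $\tilde\psi_t=\psi_th_t$ with $h_t\in\K$, $|h_t|=1$.
\end{theorem}

In the dimensions under consideration, $\Sigma M$ has a parallel isometry $J$ which anticommutes with Clifford multiplication. If $J$ preserves a $\K$-line of spinors, then it multiplies each element of that line by a unit scalar. A quantity which is invariant under unit scalars and changes sign under $J$ must therefore vanish on the line.

We first apply this to $(\psi^k,e_a\cdot\psi^l)$ and find that $\mathcal{R}(f,\psi)=0$ whenever $\psi$ lies in a one-dimensional kernel (Section \ref{section curvature}). The map $f$ is not varied here, so none of the three ingredients listed above enters. We then apply it to $(\D^f\psi,\psi)_{L^2}$ and find that the kernel stays one-dimensional for $f$ near $u_0$ (Section \ref{section constraint}). The only perturbation result needed for this is that invertible operators form an open set. The theorem follows by running the heat flow for harmonic maps (Section \ref{section existence}).

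In particular, we use no parallel transport in $N$, no elliptic theory on non-smooth bundles, no eigenvalue estimates or spectral projections, and no index theorem. The Lipschitz estimate for the spinor in \cite[Lemma 4.10]{Wit}, which serves the contraction argument there, is neither needed nor reproved. The classical facts about the heat flow for harmonic maps are derived from linear theory in the appendix.

Several of our tools are familiar. The map $J$ is the usual reason for the symmetry of the Dirac spectrum, which is exploited in \cite{Wit}. For even $m$, Lemma \ref{lemma R} is closely related to the fact that chiral spinors do not contribute to the coupling; see \cite[Section 3]{JSZ} and, for Dirac-Yang-Mills pairs, \cite[Theorem 1.1]{Lin}. Spinors along maps are regarded as $\R^q$-valued in \cite{CJSZ}, and Section \ref{section constraint} is a Lyapunov-Schmidt reduction in that setting.

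\section{Preliminaries}
\subsection{Symmetries of the spinor bundle}\label{section structures}
We have $\Sigma M=\operatorname{Spin}(M)\times_\rho\Sigma_m$, where $\rho$ is an irreducible representation of the complex Clifford algebra on a hermitian vector space $(\Sigma_m,\langle.,.\rangle)$ and the maps $\rho(x)$, $x\in\R^m$, are skew-adjoint. An $\R$-linear endomorphism of $\Sigma_m$ which commutes with all $\rho(x)$, or anticommutes with all of them, commutes with $\operatorname{Spin}(m)$. It therefore induces a parallel endomorphism of $\Sigma M$.

For $m\equiv2,4\pmod 8$ there is an antilinear map $j\colon\Sigma_m\to\Sigma_m$ with $j^2=-1$ that commutes with all $\rho(x)$, see \cite[Section 1.7]{Fri}. Together with $i$ it defines the right action of $\mathbb{H}$ meant in Theorem \ref{theorem main}. Thus in all cases $\K$ acts on $\Sigma M$ by parallel endomorphisms which commute with Clifford multiplication. The next lemma is standard.

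\begin{lemma}\label{lemma J}
We have $(\varphi h,\chi h)=|h|^2(\varphi,\chi)$ for all $\varphi,\chi\in\Sigma_xM$ and $h\in\K$. Moreover, there is a parallel $\R$-linear isometry $J$ of $\Sigma M$ with
\[J(X\cdot\varphi)=-X\cdot J\varphi\qquad\text{for all }X\in T_xM,\ \varphi\in\Sigma_xM.\]
\end{lemma}
\begin{proof}
Let $S$ be an antilinear bijection of $\Sigma_m$ which commutes with all $\rho(x)$ or anticommutes with all of them. Then $(v,w)\mapsto\langle Sw,Sv\rangle$ is a hermitian inner product for which the $\rho(x)$ are skew-adjoint. By Schur's lemma, $S$ is a positive multiple of an isometry.

Since $j^2=-1$, it follows that $j$ is an isometry. So $i$, $j$, and $ij$ are pairwise anticommuting orthogonal complex structures. This gives the first claim for $\K=\mathbb{H}$, and for $\K=\mathbb{C}$ it is clear.

If $m$ is even, let $J$ be Clifford multiplication by the volume element $\omega=e_1\cdots e_m$. If $m\equiv1\pmod 8$, then $\omega$ is central, $\omega^2=-1$, and an irreducible complex Clifford module is determined by the scalar $\pm i$ by which $\omega$ acts \cite[Chapter I, \S5]{LM}. Consider the module structure $x\mapsto-\rho(x)$ on the conjugate space $\overline{\Sigma_m}$. The minus sign and the conjugation each reverse the sign of that scalar, so this module is isomorphic to $\Sigma_m$. An isomorphism is an antilinear bijection of $\Sigma_m$ which anticommutes with all $\rho(x)$. After rescaling it is an isometry, and it induces $J$.
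\end{proof}

\subsection{Dirac operators along maps in $\R^q$}\label{section extrinsic}
From now on $\Gamma_{L^2}$ and $\Gamma_{W^1_2}$ denote spaces of sections of the fixed smooth bundle $\Sigma M\otimes_\R\R^q$, viewed as real Hilbert spaces. The operator
\[D:=\D\otimes\operatorname{id}\colon\Gamma_{W^1_2}\to\Gamma_{L^2}\]
is elliptic and formally self-adjoint, hence Fredholm of index zero, and the inclusion $\Gamma_{W^1_2}\subset\Gamma_{L^2}$ is compact \cite[Chapter III, \S\S2 and 5]{LM}.

For $f\in C^1(M,N)$ let $P_f(x)$ be the orthogonal projection of $\R^q$ onto $T_{f(x)}N$, and let $Q_f:=1-P_f$. Both act on the second factor of $\Sigma M\otimes\R^q$. Spinors along $f$ are the sections with $P_f\psi=\psi$; we call them \textit{tangential}. The connection of $f^*TN$ is $P_f\circ d$. Hence \eqref{eq local} and the product rule give
\begin{align}
\D^f\psi&=P_fD\psi\qquad\text{for tangential }\psi\in\Gamma_{W^1_2},\label{eq PD}\\
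DP_f&=P_fD+B_f,\qquad\text{where }B_f:=(e_a\cdot{})\otimes dP_f(e_a).\label{eq B}
\end{align}
By \eqref{eq PD}, the operator $\D^f$ is symmetric. As bounded operators on $\Gamma_{L^2}$, both $P_f$ and $B_f$ depend norm-continuously on $f\in C^1(M,N)$.

We let $\K$ and $J$ act on the first factor of $\Sigma M\otimes\R^q$. They commute with $P_f$, and
\begin{align}\label{eq equivariance}
\D^f(\psi h)=(\D^f\psi)h,\qquad\D^fJ\psi=-J\D^f\psi.
\end{align}

\begin{remark}\label{remark regularity}
By \eqref{eq PD} and \eqref{eq B}, every $\psi\in\ker\D^f$ solves $D\psi=B_f\psi$. Elliptic regularity for the smooth operator $D$ shows that $\psi$ is continuous, and that it is of class $C^1$ if $f\in C^{2+\alpha}$. So the equations in \eqref{eq flow} may be read either pointwise or almost everywhere on $M$.
\end{remark}

\subsection{The heat flow for harmonic maps}
The following result goes back to Eells and Sampson \cite{ES}. A proof in the stated regularity class is given in Appendix \ref{section appendix}.

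\begin{proposition}\label{prop harmonic}
Let $u_0\in C^{2+\alpha}(M,N)$. For some $T>0$ the problem
\begin{align}\label{eq harmonic}
\partial_tu=\tau(u),\qquad u|_{t=0}=u_0
\end{align}
has a solution $u\in C^{1,2,\alpha}((0,T)\times M,N)$ such that $t\mapsto u_t$ is continuous from $[0,T]$ to $C^1(M,N)$. For every $T>0$ it has at most one solution in $C^{1,2,\alpha}((0,T)\times M,N)$.
\end{proposition}

\section{The curvature term}\label{section curvature}
We begin with the sign argument.

\begin{lemma}\label{lemma sign}
Let $L\subset\Gamma_{L^2}$ be a $\K$-subspace with $\dim_\K L=1$ and $JL\subset L$. Let $b$ be a map from $L$ to a real vector space such that
\[b(\psi h)=b(\psi),\qquad b(J\psi)=-b(\psi)\]
for all $\psi\in L$ and all $h\in\K$ with $|h|=1$. Then $b=0$.
\end{lemma}
\begin{proof}
Let $\psi\in L$. Since $J$ is an isometry preserving the line $L$, we have $J\psi=\psi h$ for some $h$ with $|h|=1$. Thus $b(\psi)=b(\psi h)=b(J\psi)=-b(\psi)$.
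\end{proof}

\begin{lemma}\label{lemma R}
If $f\in C^1(M,N)$ and $\dim_\K\ker\D^f=1$, then $\mathcal{R}(f,\psi)=0$ for all $\psi\in\ker\D^f$.
\end{lemma}
\begin{proof}
By \eqref{eq equivariance}, $J$ preserves $\ker\D^f$. For $|h|=1$, Lemma \ref{lemma J} gives
\[(\psi^kh,e_a\cdot\psi^lh)=(\psi^k,e_a\cdot\psi^l),\qquad(J\psi^k,e_a\cdot J\psi^l)=-(\psi^k,e_a\cdot\psi^l).\]
By Lemma \ref{lemma sign}, each coefficient $b(\psi):=(\psi^k,e_a\cdot\psi^l)$ in \eqref{eq R} is the zero function.
\end{proof}

\section{The constraint equation}\label{section constraint}

\begin{proposition}\label{prop kernel}
Let $u_0\in C^1(M,N)$ and $\ker\D^{u_0}=\psi_0\K$ with $\psi_0\neq0$. Then there are a neighborhood $U$ of $u_0$ in $C^1(M,N)$ and a continuous map $U\to\Gamma_{W^1_2}\setminus\{0\}$, $f\mapsto\varphi_f$, such that $\varphi_{u_0}=\psi_0$ and
\[\ker\D^f=\varphi_f\K\qquad\text{for all }f\in U.\]
\end{proposition}

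\begin{proof}
Put $V:=\psi_0\K$ and let $\Pi$ be the orthogonal projection of $\Gamma_{L^2}$ onto $V$.

\medskip\noindent
\textbf{Step 1: Definition of $\varphi_f$:} Consider
\[A_f:=P_f(D+\Pi)P_f+Q_f(D+i)Q_f\colon\Gamma_{W^1_2}\to\Gamma_{L^2}.\]
This operator commutes with $P_f$ and $Q_f$. By \eqref{eq B},
\[A_f=D+(P_f-Q_f)B_f+P_f\Pi P_f+iQ_f.\]
So $A_f$ depends norm-continuously on $f$. It is a compact perturbation of $D$, hence Fredholm of index zero.

We claim that $A_{u_0}$ is injective. It suffices to check this on the images of $Q_{u_0}$ and $P_{u_0}$ separately. If $\psi=Q_{u_0}\psi$, then $(A_{u_0}\psi,i\psi)_{L^2}=\|\psi\|_{L^2}^2$, because $D$ is symmetric and complex linear. If $\psi=P_{u_0}\psi$, then $A_{u_0}\psi=\D^{u_0}\psi+\Pi\psi$, and the two summands are orthogonal because $\D^{u_0}$ is symmetric. In this case $A_{u_0}\psi=0$ implies $\psi\in V\cap V^\perp=\{0\}$. This proves the claim.

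Thus $A_{u_0}$ is invertible, and so is $A_f$ for all $f$ in a neighborhood $U$ of $u_0$. The spinor
\[\varphi_f:=A_f^{-1}P_f\psi_0\]
depends continuously on $f\in U$, and $\varphi_{u_0}=\psi_0$ since $A_{u_0}\psi_0=\psi_0$. After shrinking $U$ we have
\begin{align}\label{eq nonorthogonal}
(\psi_0,\varphi_f)_{L^2}>0\qquad\text{for all }f\in U.
\end{align}

\medskip\noindent
\textbf{Step 2: The line $\varphi_f\K$ is $J$-invariant and contains $\ker\D^f$:} Fix $f\in U$ and let $L:=A_f^{-1}(P_fV)$. Then $0\neq\varphi_f\in L$ and $\dim_\R L\le\dim_\R\K$. The elements of $L$ are tangential, as $A_f^{-1}$ commutes with $P_f$. For tangential $\psi$ we have $A_f\psi-\D^f\psi=P_f\Pi\psi\in P_fV$. Consequently
\[L=\{\psi\in\Gamma_{W^1_2}\mid P_f\psi=\psi,\ \D^f\psi\in P_fV\}.\]
In particular $\ker\D^f\subset L$. The space $V=\ker\D^{u_0}$ is invariant under $\K$ and $J$. Hence so is $P_fV$, and by \eqref{eq equivariance} so is $L$. The bound on the dimension now gives $L=\varphi_f\K$.

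\medskip\noindent
\textbf{Step 3: Proof of $\D^f\varphi_f=0$:} By \eqref{eq equivariance} and Lemma \ref{lemma J}, we can apply Lemma \ref{lemma sign} to $b(\psi):=(\D^f\psi,\psi)_{L^2}$ on $L$. So $b=0$, and since $\D^f$ is symmetric, polarization yields
\[(\D^f\psi,\chi)_{L^2}=0\qquad\text{for all }\psi,\chi\in L.\]
As $\varphi_f\in L$, we have $\D^f\varphi_f=P_f\psi_0h$ for some $h\in\K$. Testing with $\chi=\varphi_fh$, which is tangential, we obtain
\[0=(P_f\psi_0h,\varphi_fh)_{L^2}=|h|^2(\psi_0,\varphi_f)_{L^2}.\]
By \eqref{eq nonorthogonal} this forces $h=0$. Hence $\D^f\varphi_f=0$, and $\ker\D^f=L=\varphi_f\K$.
\end{proof}

\section{Short time existence}\label{section existence}

\begin{proof}[Proof of Theorem \ref{theorem main}]
\textbf{Step 1: Existence:} Let $u$ be the solution of \eqref{eq harmonic} from Proposition \ref{prop harmonic}, and let $U$ and $\varphi_f$ be as in Proposition \ref{prop kernel}. Decrease $T$ so that $u_t\in U$ for all $t\in[0,T]$, and set
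\[\psi_t:=\frac{\varphi_{u_t}}{\|\varphi_{u_t}\|_{L^2}}.\]
Then the last four lines of \eqref{eq flow} hold. Lemma \ref{lemma R} gives $\mathcal{R}(u_t,\psi_t)=0$ for every $t$, so the first line holds as well.

\medskip\noindent
\textbf{Step 2: Uniqueness:} Let $T>0$ be arbitrary, and let $(u,\psi)$ and $(\tilde u,\tilde\psi)$ solve \eqref{eq flow} with $u,\tilde u\in C^{1,2,\alpha}((0,T)\times M,N)$. By Lemma \ref{lemma R}, applied at each time, both $u$ and $\tilde u$ solve \eqref{eq harmonic}. Hence $u=\tilde u$ by Proposition \ref{prop harmonic}. For each $t$, the spinors $\psi_t$ and $\tilde\psi_t$ are then unit vectors in the same $\K$-line $\ker\D^{u_t}$. So $\tilde\psi_t=\psi_th_t$ with $|h_t|=1$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop harmonic}}\label{section appendix}
We reproduce the classical argument, cf.\ \cite[Chapter 5]{LW} and \cite[Chapter 4]{Nis}.

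For $0<T\le1$ let $Y_T$ be the space of functions (or tensor fields) on $[0,T]\times M$ which are uniformly $\alpha$-H\"older in $x$ and $\frac\alpha2$-H\"older in $t$. Let $X_T$ be the space of maps $w\colon[0,T]\times M\to\R^q$ such that $w,dw,\nabla dw,\partial_tw\in Y_T$ and $dw$ is uniformly $\frac{1+\alpha}{2}$-H\"older in $t$. Both carry their natural norms. We use the Schauder theorem for the linear heat equation (see \cite[Chapter IV, \S5]{LSU}, and \cite{Hua} for closed manifolds): \textit{for $g\in Y_1$ there is a unique $w\in X_1$ with $(\partial_t-\Delta)w=g$ and $w|_{t=0}=0$, and $\|w\|_{X_1}\le C_0\|g\|_{Y_1}$ with $C_0=C_0(M,\alpha,q)$.} Extending $g\in Y_T$ constantly in time beyond $T$, we obtain solution operators $G\colon Y_T\to X_T$ of norm at most $C_0$ for all $T\le1$.

Choose a smooth compactly supported map $\pi\colon\R^q\to\R^q$ which agrees with the nearest point projection on a tubular neighborhood of $N$, and put
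\[F(u):=-d^2\pi_u\big(du(e_a),du(e_a)\big).\]
If $u$ is $N$-valued, then $\tau(u)=d\pi_u(\Delta u)$, and applying $\Delta$ to $u=\pi\circ u$ gives $\tau(u)=\Delta u+F(u)$.

\medskip\noindent
\textbf{Step 1: A solution in $\R^q$:} If $w\in X_T$ and $w|_{t=0}=0$, then
\begin{align}\label{eq small}
\|w\|_{Y_T}+\|dw\|_{Y_T}\le CT^{\alpha/2}\|w\|_{X_T}
\end{align}
with $C$ independent of $T$. Indeed, $w$, $dw$, and $\nabla dw$ vanish at $t=0$, so they are bounded by $T^{\alpha/2}\|w\|_{X_T}$. This also controls the H\"older seminorms of $w$ and $dw$ in $x$. Their seminorms in $t$ are at most $T^{1-\alpha/2}\|w\|_{X_T}$ and $T^{1/2}\|w\|_{X_T}$, respectively.

Let $r:=1+2C_0\|\tau(u_0)\|_{C^\alpha}$. On $Z:=\{w\in X_T\mid w|_{t=0}=0,\ \|w\|_{X_T}\le r\}$ define
\[\Phi(w):=G\big(\Delta u_0+F(u_0+w)\big).\]
The expression $F(u)$ is quadratic in $du$ with coefficients smooth in $u$. Hence $(u,du)\mapsto F(u)$ is Lipschitz on bounded sets for the $Y_T$-norms, uniformly in $T$. By \eqref{eq small}, the Lipschitz constant of $\Phi$ on $Z$ is at most $C(r,u_0)T^{\alpha/2}$, which is at most $\frac12$ for small $T$. Since $\|\Phi(0)\|_{X_T}\le\frac r2$, the map $\Phi$ is then a contraction of $Z$ into itself. Its fixed point $w$ gives a solution $u=u_0+w\in X_T$ of $(\partial_t-\Delta)u=F(u)$ with $u|_{t=0}=u_0$. Membership in $X_T$ implies the asserted regularity and continuity.

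\medskip\noindent
\textbf{Step 2: The solution stays in $N$:} As $|w|\le rT$, the map $u$ takes values in the tubular neighborhood if $T$ is small. For $\nu:=u-\pi\circ u$ the chain rule gives
\[(\partial_t-\Delta)\nu=F(u)-\big(d\pi_u(F(u))+F(u)\big)=-d\pi_u(F(u)).\]
The right hand side is tangent to $N$ at $\pi(u)$, while $\nu$ is normal there. Therefore
\[\frac{d}{dt}\int_M|\nu|^2\,dV=-2\int_M|d\nu|^2\,dV\le0.\]
Since $\nu|_{t=0}=0$, we get $\nu=0$. So $u$ is $N$-valued and solves \eqref{eq harmonic}.

\medskip\noindent
\textbf{Step 3: Uniqueness:} Let $T>0$ be arbitrary, let $u,\tilde u\in C^{1,2,\alpha}((0,T)\times M,N)$ solve \eqref{eq harmonic}, and put $z:=u-\tilde u$. Since $du$ and $d\tilde u$ are bounded, $|F(u)-F(\tilde u)|\le C(|z|+|dz|)$. Since $\partial_tz$ is bounded, we may differentiate under the integral to get
\[\frac{d}{dt}\int_M|z|^2\,dV\le\int_M\big(-2|dz|^2+2C|z|(|z|+|dz|)\big)\,dV\le C'\int_M|z|^2\,dV.\]
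As $z|_{t=0}=0$, Gronwall's inequality gives $z=0$ on $[0,T]\times M$.\qed

\end{document}
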